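\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\card}[1]{\left|{#1}\right|}
\newcommand{\val}{v_p}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\Fp}{\F_p}
\newcommand{\Fu}{F^*}
\newcommand{\Wfd}{W_{F,d}}
\newcommand{\Wfdu}{W_{F,d}(u)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title{Divisibility of Weil Sums with Any Number of Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
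\begin{document}
\begin{abstract}
Let $F$ be a field of order $p^n$ with canonical additive character $\psi$, let $d$ be coprime to $p^n-1$, and put $W_{F,d}(u)=\sum_{x \in F} \psi(x^d+u x)$.
We prove that if $W_{F,d}$ takes $k\geq 2$ distinct values on $F^*$, then each value has $p$-adic valuation at least $n/(k-1)$.
This extends a theorem of Katz from $k=3$ to all $k$, and Kloosterman sums show that the bound is optimal to within a factor of $2$.
The inequality is strict when $k>p$, and also when $k=3$, which removes the exceptional case in Katz's theorem.
The bound $n/(k-1)$ also holds for sums with any number of terms whose exponents are coprime to $p^n-1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a finite field of characteristic $p$ and order $q=p^n$, let $\zeta=e^{2\pi i/p}$, and let $\psi(x)=\zeta^{\Tr_{F/\Fp}(x)}$.
For a positive integer $d$ coprime to $q-1$ and for $u\in F$, we study the Weil sum
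\[
\Wfdu=\sum_{x \in F} \psi(x^d + u x).
\]
Its values give the cross-correlation of a pair of maximal linear sequences and the Walsh spectrum of the permutation $x\mapsto x^d$, and they govern the weights of certain cyclic codes; see \cite[Appendix]{Katz-2012}.
Orthogonality of characters shows that $\Wfd(0)=0$ and
\begin{equation}\label{first}
\sum_{u\in\Fu}\Wfdu=q.
\end{equation}

We call $\Wfd$ {\it $k$-valued} if it takes exactly $k$ distinct values on $\Fu$.
An exponent congruent to a power of $p$ modulo $q-1$ is called {\it degenerate}, and its sums take no values other than $0$ and $q$.
All other exponents give more values \cite[Theorem 4.1]{Helleseth}.
\begin{theorem}[Helleseth, 1976]\label{atleast}
If $d$ is nondegenerate and $\Wfd$ is $k$-valued, then $k\geq 3$.
\end{theorem}
The extremal case $k=3$ has been studied the most.
Its basic structure was found in \cite[Theorems 1.7, 1.9]{Katz-2012}.
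\begin{theorem}[Katz, 2012]\label{zero}
The values of a three-valued $\Wfd$ are $0$ and two nonzero rational integers.
\end{theorem}
Write $\val$ for the $p$-adic valuation on $\Q(\zeta)$, with $\val(p)=1$ and $\val(0)=\infty$.
Our starting point is \cite[Theorem 1.5]{Katz-2015}, which says that three-valued sums are highly divisible by $p$.
\begin{theorem}[Katz, 2015]\label{katz}
Let $\Wfd$ be three-valued, with nonzero values $a$ and $b$.
Then $\val(a),\val(b)>n/2$, except possibly when $p\geq 5$, $\val(a)=\val(b)=n/2$, and $|a-b|$ is a power of $p$ exceeding $\sqrt{q}$.
\end{theorem}
Much less is known when $k\geq 4$.
Katz and Wong \cite{Katz-Wong} proved that four-valued sums are rational when $q\neq 5$.
Katz, Langevin, Lee, and Sapozhnikov \cite[Theorem 1.1, Corollary 2.10]{KLLS} showed that for nondegenerate $d$, the least valuation of a value lies between $2/(p-1)$ and $2n/3$.
We know of no published lower bound for $k\geq 4$ that grows with $n$.
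Our main result is such a bound for every $k$, with no assumption that the values are rational or that $0$ is among them.
\begin{theorem}\label{main}
If $\Wfd$ is $k$-valued with $k\geq 2$, then
\[
\val(\Wfdu)\geq \frac{n}{k-1}
\]
for every $u\in F$, and the inequality is strict if $k>p$.
\end{theorem}
The dependence on $k$ has the right order of magnitude, since there are $k$-valued sums, with $k$ arbitrarily large, that have a value of valuation at most $2n/k$ (Proposition \ref{kloosterman}).
Read in the other direction, Theorem \ref{main} bounds the number of values from below in terms of the base-$p$ digits of multiples of $d$ (Corollary \ref{digits}).

The bound is not special to binomials.
Given positive integers $d_1,\ldots,d_\ell$ coprime to $q-1$, and $u=(u_1,\ldots,u_\ell)\in F^\ell$, put
\begin{equation}\label{general}
W(u)=\sum_{t\in F}\psi(u_1t^{d_1}+\cdots+u_\ell t^{d_\ell}).
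\end{equation}
\begin{theorem}\label{many}
If $W$ takes exactly $k\geq 2$ distinct values on $F^\ell\smallsetminus\{0\}$, then $\val(W(u))\geq n/(k-1)$ for every $u\in F^\ell$.
\end{theorem}
For example, a binary cyclic code of length $2^n-1$ whose check polynomial is a product of distinct primitive polynomials of degree $n$ has weights $(q-W(u))/2$.
So if it has $k\geq 2$ nonzero weights, they are all divisible by $2^{\lceil n/(k-1)\rceil-1}$.

By Theorem \ref{many}, the product of the distinct nonzero values of $\Wfd$ has valuation at least $n$.
We show that only degenerate exponents give equality.
It follows that the exception in Theorem \ref{katz} never occurs.
\begin{theorem}\label{strict}
If $d$ is nondegenerate and $a_1,\ldots,a_r$ are the distinct nonzero values of $\Wfd$, then $\val(a_1\cdots a_r)>n$.
Moreover, the inequality in Theorem \ref{main} is strict when $k=3$.
\end{theorem}
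When $n$ is a power of $2$, a three-valued $\Wfd$ must have a value of valuation at most $n/2$, by \cite[Theorem 1.6]{Katz-2015}.
Hence Theorem \ref{strict} yields Helleseth's conjecture \cite[Conjecture 5.2]{Helleseth}, whose cases $p=2$ and $p=3$ were proved in \cite{Katz-2012} and \cite{Katz-2015}.
\begin{corollary}
If $n$ is a power of $2$, then no $\Wfd$ is three-valued.
\end{corollary}
Our method grows out of Katz's proof of Theorem \ref{katz}, which builds on the group ring calculations of Feng \cite{Feng}.
Katz writes each nonzero level set of $\Wfd$ as a quadratic polynomial in $\Wfd$, deduces that certain solution counts have a common divisor, and compares the sum of these counts with the sum of their squares.
We make a similar comparison, but we replace level sets by sets defined by congruences on the values.
Such sets can be interpolated with $p$-integral coefficients, however close the individual values are $p$-adically.

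Section \ref{algebra} sets up the group algebra and carries out the comparison, and Section \ref{interpolation} supplies the interpolation.
Theorems \ref{main}, \ref{many}, and \ref{strict} are proved in Sections \ref{mainproof}, \ref{manyproof}, and \ref{strictproof}, respectively.
Section \ref{sharpness} examines how much room is left for improvement.

\section{The Additive Group Algebra}\label{algebra}

In this section we fix $\ell\geq 2$ and exponents $d_1,\ldots,d_\ell$ coprime to $q-1$, and $W$ is the sum in \eqref{general}.
We write $U=F^\ell$ and $T=(\Fu)^\ell$, and we set $z=(0,\ldots,0,1)\in U$.
Let $\cO$ be the ring of elements of $\Q(\zeta)$ with nonnegative valuation, and let $\fm$ be its maximal ideal, so that $\cO/\fm=\Fp$.
Only one prime of $\Z[\zeta]$ lies over $p$, so
\begin{equation}\label{integers}
\cO\cap\Z[\zeta,1/p]=\Z[\zeta].
\end{equation}

An element of the group algebra $\C[U]$ is a formal sum $S=\sum_{x\in U}S_x[x]$, and multiplication is given by $[x][y]=[x+y]$.
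The symbol $U$ also stands for $\sum_{x\in U}[x]$.
Congruences in the group algebra are meant coefficientwise.
The {\it Fourier transform} of $S$ is the function
\[
\ft{S}(u)=\sum_{x\in U}S_x\psi(u\cdot x)\qquad(u\in U),
\]
where $u\cdot x=u_1x_1+\cdots+u_\ell x_\ell$.
The map $S\mapsto\ft{S}$ is an isomorphism from $\C[U]$ to the algebra of complex functions on $U$, and Parseval's identity reads $\sum_x|S_x|^2=q^{-\ell}\sum_u|\ft{S}(u)|^2$.
The transform of $U$ equals $q^\ell$ at $0$ and vanishes elsewhere.
Thus two elements whose transforms agree away from $0$ differ by a scalar multiple of $U$.

For $t\in F$, put $g(t)=(t^{d_1},\ldots,t^{d_\ell})$, and define
\[
G=\sum_{t\in F}[g(t)]\in\Z[U].
\]
\begin{lemma}\label{curve}
We have $\ft{G}=W$ and $G^p\equiv 0\pmod{p}$.
If $u$ has exactly one nonzero coordinate, then $W(u)=0$.
\end{lemma}
\begin{proof}
The first claim restates \eqref{general}.
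Modulo $p$, we have $G^p\equiv\sum_t[p\,g(t)]=q[0]\equiv 0$.
The last claim holds because each map $t\mapsto t^{d_i}$ permutes $F$.
\end{proof}
Let $t\in\Fu$ act on $U$ by sending $x$ to $(t^{d_1}x_1,\ldots,t^{d_\ell}x_\ell)$.
The words {\it orbit} and {\it invariant} will always refer to this action.
The function $W$ is constant on orbits, and so are the coefficients of every power of $G$.
Each orbit in $T$ has $q-1$ points, whose last coordinates run through $\Fu$.
The element $-1$ acts as negation, since the $d_i$ are odd when $p$ is odd.

Let $C$ be a nonempty invariant subset of $T$, and put
\[
\epsilon=\frac{\card{C}}{q^{\ell-1}(q-1)}.
\]
Then $0<\epsilon<1$, because $\card{C}\leq(q-1)^\ell$.
We define the {\it companion} of $C$ to be the element $E\in\C[U]$ with coefficients
\begin{equation}\label{companion}
E_x=\epsilon+q^{1-\ell}\sum_{u\in C}\psi(-u\cdot x).
\end{equation}
\begin{lemma}\label{moments}
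The companion $E$ of $C$ has the following properties.
\begin{enumerate}[(i).]
\item\label{real} Its coefficients are real, lie in $\Z[\zeta,1/p]$, and are constant on orbits.
\item\label{special} $E_0=q\epsilon$ and $E_z=0$.
\item\label{transform} $\ft{E}$ equals $q$ on $C$, equals $\epsilon q^\ell$ at $0$, and vanishes elsewhere.
\item\label{sum} $\sum_{x\neq 0}E_x=\epsilon(q^\ell-q)$.
\item\label{squares} $\sum_{x\neq 0}(E_x^2-E_x)=-\epsilon(1-\epsilon)(q^\ell-q^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \eqref{real} holds because $C$ is invariant, $C=-C$, and $q-1$ divides $\card{C}$.
For part \eqref{special}, we have $E_0=\epsilon+(q-1)\epsilon$.
When $x=z$, each of the $\card{C}/(q-1)$ orbits in $C$ contributes $-1$ to the sum in \eqref{companion}, so $E_z=0$.

Part \eqref{transform} follows from orthogonality of characters.
It gives $\sum_xE_x=\epsilon q^\ell$ and, by Parseval's identity,
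\[
\sum_{x\in U}E_x^2=q^{2-\ell}\card{C}+\epsilon^2q^\ell=q(q-1)\epsilon+\epsilon^2q^\ell.
\]
Removing the terms with $x=0$ from these two sums gives \eqref{sum} and \eqref{squares}.
\end{proof}
A rational integer $y$ satisfies $y^2\geq y$.
To handle irrational Weil sums, we use a standard analogue of this fact, in which $\tr$ is the trace from $\Q(\zeta)$ to $\Q$.
\begin{lemma}\label{trace}
If $y\in\Z[\zeta]$ is real, then $\tr(y^2-y)\geq 0$, with equality only if $y\in\{0,1\}$.
\end{lemma}
\begin{proof}
Suppose that $y\neq 0$.
All conjugates of $y$ are real, since $\Q(\zeta)$ is abelian over $\Q$.
So the $p-1$ conjugates of $y^2$ are positive, and their product is a positive integer.
The inequality of arithmetic and geometric means gives $\tr(y^2)\geq p-1=\tr(1)$.
Hence
\[
2\tr(y^2-y)=\tr(y^2-1)+\tr((y-1)^2)\geq\tr((y-1)^2)\geq 0,
\]
and the last trace vanishes only for $y=1$.
\end{proof}
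\begin{proposition}\label{boolean}
Let $C$ be a nonempty invariant subset of $T$ with companion $E$, and suppose that $E_x\in\cO$ for all $x\neq 0$.
Then $\ell=2$, we have $E_x\in\{0,1\}$ for all $x\neq 0$, and $E_x=1$ for exactly $\card{C}$ nonzero $x$.
\end{proposition}
\begin{proof}
By \eqref{integers} and Lemma \ref{moments}\eqref{real}, each $E_x$ with $x\neq 0$ is a real element of $\Z[\zeta]$.
Take traces in Lemma \ref{moments}\eqref{squares}.
Every term on the left becomes nonnegative by Lemma \ref{trace}, while the right side is negative for $\ell>2$ and zero for $\ell=2$.
So $\ell=2$ and every term vanishes, whence $E_x\in\{0,1\}$.
By Lemma \ref{moments}\eqref{sum}, the number of ones is $\epsilon(q^2-q)=\card{C}$.
\end{proof}

\section{Integral Interpolation}\label{interpolation}

We shall express companions through polynomials in $G$, in the spirit of Delsarte's work on codes with few weights \cite{Delsarte}.
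Lagrange's formula has differences of the nodes in its denominators, and we have no useful bound on the valuations of differences of Weil sums.
The next lemma shows that these denominators cancel when we separate nodes that are incongruent modulo $\fm$.
\begin{lemma}\label{interpolate}
Let $I$ and $J$ be nonempty finite subsets of $\cO$ such that no element of $I$ is congruent modulo $\fm$ to an element of $J$.
Then there is a polynomial $h\in\cO[X]$ of degree at most $\card{I}+\card{J}-1$ that equals $1$ on $I$ and $0$ on $J$.
\end{lemma}
\begin{proof}
Each $\alpha-\beta$ with $\alpha\in I$ and $\beta\in J$ is a unit of $\cO$.
Therefore
\[
1-\prod_{\alpha\in I}\Biggl(1-\prod_{\beta\in J}\frac{X-\beta}{\alpha-\beta}\Biggr)
\]
lies in $\cO[X]$, and it takes the required values.
Let $h$ be its remainder on division by the monic polynomial $\prod_{\gamma\in I\cup J}(X-\gamma)\in\cO[X]$.
\end{proof}

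\section{Proof of Theorem \ref{main}}\label{mainproof}

In this section we use the notation of Section \ref{algebra} with $\ell=2$ and $(d_1,d_2)=(1,d)$.
Each orbit in $T$ contains exactly one point of the form $(u,1)$, and $W(u,1)=\Wfdu$.
So the values of $W$ on $T$ are those of $\Wfd$ on $\Fu$.
At the other nonzero points, $W$ vanishes.
Since $0$ need not be one of the $k$ values, we treat those points separately by means of
\[
A=\sum_{y\in F}\bigl([(y,0)]+[(0,y)]\bigr).
\]
For $x\in T$, we have $A_x=0$ and $\ft{A}(x)=0$.
For nonzero $x\notin T$, we have $A_x=1$ and $\ft{A}(x)=q$.
Here is Theorem \ref{main} in the form in which we prove it.
\begin{theorem}
Let $\Wfd$ be $k$-valued with $k\geq 2$, and let $s$ be the least valuation of a value.
Then $(k-1)s\geq n$, with strict inequality if $k>p$.
\end{theorem}
\begin{proof}
Assume the contrary, so that either $(k-1)s<n$, or $(k-1)s=n$ and $k>p$.
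In both cases $s<n$.
Choose a value $a$ with $\val(a)=s$.
We claim that
\begin{equation}\label{powers}
q\,a^{-i}G^i\equiv 0\pmod{\fm}\qquad\text{for }0\leq i\leq k-1.
\end{equation}
This is clear if $is<n$, since $G$ has integer coefficients.
Otherwise $is=n$ and $i=k-1\geq p$, and the claim follows from Lemma \ref{curve}.

Every quotient $W(u)/a$ lies in $\cO$.
Let
\[
C=\{u\in T: W(u)/a\equiv 1\pmod{\fm}\},
\]
which is nonempty and invariant.
If $C$ were all of $T$, then \eqref{first} would give $q/a\equiv q-1\pmod{\fm}$, whereas $q/a\in\fm$.
Thus $0<\card{C}<\card{T}$.

Apply Lemma \ref{interpolate} to the $k$ values of $W/a$ on $T$, divided according to whether they are congruent to $1$.
We obtain $h\in\cO[X]$ of degree at most $k-1$ such that $h(W(u)/a)$ equals $1$ for $u\in C$ and $0$ for $u\in T\smallsetminus C$.
Put
\[
R=q\,h(G/a)-h(0)A.
\]
Then $\ft{R}$ equals $q$ on $C$ and $0$ on $T\smallsetminus C$.
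At nonzero points outside $T$, it equals $q\,h(0)-h(0)q=0$.
So if $E$ is the companion of $C$, Lemma \ref{moments}\eqref{transform} shows that $E-R$ is a scalar multiple of $U$.
Since $E_z=0$, we have $E_x=R_x-R_z$ for all $x$.

By \eqref{powers}, the coefficients of $R$ lie in $\cO$, and $R\equiv-h(0)A\pmod{\fm}$.
Hence $E_x\in\cO$ and $E_x\equiv h(0)(1-A_x)\pmod{\fm}$.
In other words, $E_x\equiv h(0)$ for $x\in T$, and $E_x\equiv 0$ for all other nonzero $x$.
By Proposition \ref{boolean}, these coefficients all lie in $\{0,1\}$, and exactly $\card{C}$ of them equal $1$.
But the congruences force the number of ones to be $0$ or $\card{T}$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{many}}\label{manyproof}

We return to arbitrary $\ell\geq 2$.
The following lemma also records what happens in the case of equality, for use in the next section.
\begin{lemma}\label{equality}
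Suppose that $W$ takes at least one and at most $r$ distinct nonzero values on $U\smallsetminus\{0\}$, and let $s$ be the least of their valuations.
Suppose that the invariant set
\[
C=\{u\in U\smallsetminus\{0\}:\val(W(u))=s\}
\]
is contained in $T$, and let $E$ be its companion.
Then $rs\geq n$.
If $rs=n$, then $E_x\in\{0,1\}$ for all $x\neq 0$, and there are $c,c'\in\cO$ such that
\[
E\equiv c\,G^r+c'U\pmod{\fm}.
\]
\end{lemma}
\begin{proof}
Assume that $rs\leq n$, and choose a value $a$ with $\val(a)=s$.
The function $W/a$ takes at most $r+1$ values on $U\smallsetminus\{0\}$.
They lie in $\cO$, and they include $1$ and, by Lemma \ref{curve}, also $0$.
Use Lemma \ref{interpolate} to separate the units among them from the nonunits.
This gives $h\in\cO[X]$ of degree at most $r$ such that $h(W/a)$ is the indicator function of $C$ on $U\smallsetminus\{0\}$.

The element $R=q\,h(G/a)$ has coefficients in $\cO$, and $\ft{R}=\ft{E}$ away from $0$.
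Since $E_z=0$, it follows that $E=R-R_zU$.
So Proposition \ref{boolean} applies: $E_x\in\{0,1\}$ for $x\neq 0$, and some $E_x$ equals $1$.
If $rs<n$, then $R\equiv 0$ and hence $E\equiv 0\pmod{\fm}$, which is impossible.
Therefore $rs=n$.
Only the term of degree $r$ in $h$ then contributes to $R$ modulo $\fm$, which gives the stated congruence.
\end{proof}
We can now prove Theorem \ref{many}.
As $W(0)=q$, it is equivalent to the following statement.
\begin{theorem}
If $W$ takes exactly $k\geq 2$ values on $U\smallsetminus\{0\}$, and $s$ is the least of their valuations, then $(k-1)s\geq n$.
\end{theorem}
\begin{proof}
By Lemma \ref{curve}, one of the $k$ values is $0$.
Among the nonzero $u$ with $\val(W(u))=s$, choose one with as few nonzero coordinates as possible.
It has at least two, again by Lemma \ref{curve}.
Delete from \eqref{general} the terms at which this $u$ has a zero coordinate.
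The resulting sum takes at most $k-1$ nonzero values at nonzero points, and their least valuation is still $s$.
By our choice, a nonzero point at which it has valuation $s$ has no zero coordinate.
So Lemma \ref{equality} applies to the new sum with $r=k-1$.
\end{proof}

\section{Proof of Theorem \ref{strict}}\label{strictproof}

Here we again take $\ell=2$ and $(d_1,d_2)=(1,d)$, and we assume that $d$ is nondegenerate.
Thus $q>2$, and so $\sum_{t\in F}t=0$.
Let $a_1,\ldots,a_r$ be the distinct nonzero values of $\Wfd$; Theorem \ref{atleast} gives $r\geq 2$.
Since $W$ vanishes at the nonzero points outside $T$, the hypotheses of Lemma \ref{equality} hold.
We take $s$, $C$, and $E$ from that lemma, and prove the two assertions of Theorem \ref{strict} in turn.
\begin{proposition}\label{product}
We have $\val(a_1\cdots a_r)>n$.
\end{proposition}
\begin{proof}
Suppose not.
Since $rs\geq n$, we must have $rs=n$ and $\val(a_i)=s$ for all $i$.
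So $C$ is the set of all nonzero $u$ with $W(u)\neq 0$, and the transforms of $GE$ and $qG$ agree away from $0$.
At $0$ they equal $\epsilon q^3=q^2E_0$ and $q^2$, so
\begin{equation}\label{eigen}
GE=qG+(E_0-1)U.
\end{equation}
The coefficients at $g(1)=(1,1)$ give $\sum_{t\neq 1}E_{g(1)-g(t)}=q-1$.
Each of the $q-1$ terms is $0$ or $1$ by Lemma \ref{equality}, so
\begin{equation}\label{ones}
E_{g(1)-g(t)}=1\qquad\text{for all }t\in F\smallsetminus\{1\}.
\end{equation}

Next, there are $q^{r-1}$ tuples in $F^r$ with sum zero, so $\sum_{y\in F}(G^r)_{(0,y)}=q^{r-1}$.
The points $(0,y)$ with $y\neq 0$ form the orbit of $z$.
Hence $(G^r)_0+(q-1)(G^r)_z=q^{r-1}$, and as $r\geq 2$, we get $(G^r)_0\equiv(G^r)_z\pmod{p}$.
The congruence in Lemma \ref{equality} now shows that $E_0\equiv E_z=0\pmod{\fm}$.

For the rest of the proof, reduce all coefficients modulo $\fm$ and regard them as elements of $\Fp\subseteq F$.
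In the group algebra $F[U]$, we have $GU=qU=0$, so Lemma \ref{equality} and \eqref{eigen} become
\begin{equation}\label{modular}
E=c\,G^r+c'U\qquad\text{and}\qquad c\,G^{r+1}=GE=-U.
\end{equation}
Let $\partial$ be the $F$-linear map on $F[U]$ given by $\partial[(x_1,x_2)]=x_1[(x_1,x_2)]$.
It is a derivation, because the first coordinate is additive.
We have $U\,\partial G=(\sum_tt)U=0$, and so $G\,\partial U=\partial(GU)-U\,\partial G=0$.
Differentiating the two equations in \eqref{modular}, we find that
\[
G\,\partial E=rc\,G^r\partial G\qquad\text{and}\qquad (r+1)c\,G^r\partial G=-\partial U.
\]
Therefore $(r+1)\,G\,\partial E=-r\,\partial U$.

Compare the coefficients at $g(1)$.
That of $\partial U$ is $1$, while by \eqref{ones} that of $G\,\partial E$ is
\[
\sum_{t\in F}(1-t)E_{g(1)-g(t)}=\sum_{t\in F}(1-t)=0.
\]
So $p$ divides $r$.
But then $G^{r+1}=0$ in $F[U]$ by Lemma \ref{curve}, contradicting \eqref{modular}.
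\end{proof}
\begin{proposition}
If $\Wfd$ is three-valued, then $s>n/2$.
\end{proposition}
\begin{proof}
By Theorem \ref{zero}, we have $r=2$.
Name the nonzero values $a$ and $b$ so that $\val(a)=s$, and let $N_a$ and $N_b$ be the numbers of $u\in\Fu$ at which $\Wfd$ takes them.
Lemma \ref{equality} gives $s\geq n/2$; suppose that equality holds.
Then $\val(b)>s$ by Proposition \ref{product}, so $C$ consists of the $(q-1)N_a$ points of $T$ where $W=a$.
Summing \eqref{companion} over the points $g(t)$, and using $C=-C$, we obtain
\[
E_0+(q-1)E_{g(1)}=\sum_{t\in F}E_{g(t)}=q\epsilon+\frac{1}{q}\sum_{u\in C}W(-u)=E_0+\frac{(q-1)aN_a}{q}.
\]
Thus $E_{g(1)}=aN_a/q$.
This is nonzero, so it equals $1$ by Lemma \ref{equality}.
But $aN_a+bN_b=q$ by \eqref{first}, so $bN_b=0$, which is absurd.
\end{proof}

\section{Sharpness of the Bound}\label{sharpness}

For an integer $j$, let $\wt(j)$ be the sum of the base-$p$ digits of the least nonnegative residue of $j$ modulo $q-1$.
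For $q>2$, Stickelberger's Theorem gives the formula
\begin{equation}\label{stickelberger}
\min_{u\in F}\val(\Wfdu)=\min_{0<j<q-1}\frac{\wt(j)+\wt(-dj)}{p-1};
\end{equation}
see \cite[Lemma 2.9]{KLLS}.
Since $\Wfd$ takes at least two values on $\Fu$ when $q>2$, Theorem \ref{main} has the following consequence.
\begin{corollary}\label{digits}
If $q>2$ and $\Wfd$ is $k$-valued, then for $0<j<q-1$ we have
\[
k\geq 1+\frac{n(p-1)}{\wt(j)+\wt(-dj)}.
\]
\end{corollary}
Degenerate exponents attain the bound of Theorem \ref{main} for $k=2$.
For $k=3$, the least integer exceeding $n/2$ occurs as the least valuation for every $p$ and every $n>2$ not divisible by $4$; see the first two rows of \cite[Table 1]{AKL}.
For large $k$, we turn to Kloosterman sums.
\begin{proposition}\label{kloosterman}
Let $F=\Fp$ with $p\geq 5$, let $d=p-2$, and let $\Wfd$ be $k$-valued.
Then $k\geq(p+1)/2$, and some value has valuation at most $2n/k$.
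\end{proposition}
\begin{proof}
Here $n=1$ and $\wt(1)+\wt(-d)=2$, so Corollary \ref{digits} gives the first claim.
By \eqref{stickelberger}, some value has valuation at most $2/(p-1)$, and $k\leq\card{\Fu}=p-1$.
\end{proof}
The coefficient of $n$ in Theorem \ref{main} must tend to $0$ as $k$ grows even if one considers only fields of large degree.
\begin{proposition}\label{cyclotomic}
Let $m\geq 2$, suppose that $p\equiv 1\pmod{m^2}$ and $n\equiv 1\pmod{m}$, and let $d=1+(q-1)/m$.
Then $d$ is coprime to $q-1$, the sum $\Wfd$ takes fewer than $4^m$ values, and one of them has valuation at most $n/m$.
\end{proposition}
\begin{proof}
Every prime dividing $q-1$ divides $(q-1)/m$, so $\gcd(d,q-1)=1$.
On each of the $m$ cosets of the group of $m$th powers in $\Fu$, we have $x^d=\omega x$ for some constant $\omega$.
The sum of $\psi((\omega+u)x)$ over such a coset is either $(q-1)/m$ or the sum of $\psi$ over one of the $m$ cosets.
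Thus $\Wfdu-1$ is a sum of $m$ terms taken from a fixed list of $m+1$ numbers, which leaves at most $\binom{2m}{m}<4^m$ possibilities.

Since $(q-1)/(p-1)\equiv n\equiv 1\pmod{m}$, we have $d\equiv 1+(p-1)/m\pmod{p-1}$.
For $j=m-1$, the residue of $-dj$ modulo $p-1$ is therefore the positive integer $(p-1)/m-j$.
By \eqref{stickelberger} over $\Fp$, the least valuation of $W_{\Fp,d}$ is at most $1/m$.
The least valuation of $\Wfd$ is at most $n$ times that of $W_{\Fp,d}$, by \cite[Corollary 4.2]{AKL}.
\end{proof}
We close with the questions that our method does not settle.
\begin{remark}
We have not closed the factor of $2$ between Theorem \ref{main} and Proposition \ref{kloosterman}.
In particular, our bound for four-valued sums is $n/3$, while we know of no four-valued example below $n/2$.
The examples in Proposition \ref{kloosterman} are over prime fields.
When $k$ is fixed and $n$ is large, Proposition \ref{cyclotomic} leaves room for a bound of order $n/\log k$.
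Finally, Theorem \ref{strict} does not decide whether the two nonzero values of a three-valued sum must be opposite, as they are in all the families of \cite[Table 1]{AKL}.
\end{remark}

\end{document}
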